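\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\K}{\mathbb{K}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Oca}{\mathcal{O}}
\newcommand{\Qca}{\mathcal{Q}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Lca}{\mathcal{L}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\rr}{\mathfrak{r}}
\newcommand{\un}{\mathbf{1}}
\newcommand{\op}[1]{\mathsf{#1}}
\newcommand{\NC}{\op{NC}}
\newcommand{\Span}[1]{\K\langle #1\rangle}

\title{Operads of decorated cliques: Koszulity and Koszul duality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Giraudo proved that the operad $\NC\M$ of noncrossing cliques decorated by a finite unitary magma $\M$ is Koszul in characteristic zero. We show that, for every unitary magma and over every field, the operad $\op{C}\M$ of all decorated cliques is quadratic and Koszul, as are its suboperads of bounded crossing number. We then determine exactly which combinations of Giraudo's constraints on cliques give Koszul operads. We also solve his problem of realizing the Koszul dual $\NC\M^!$ on dual cliques, and we characterize the finite monoids for which this dual is a set-operad.
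\end{abstract}

\maketitle

\section{Introduction}

Two polygons carrying chords can be glued along a side. When the chords are labeled by a unitary magma $\M$, whose product gives the label of the glued side, one obtains the operad $\op{C}\M$ of decorated cliques introduced by Giraudo~\cite{Gir20}. He derived from it a hierarchy of suboperads and quotients by means of six constraints. One may ask a clique to be white, to be a bubble, to have bounded crossing number, to have bounded degree, to be nesting-free, or to be acyclic, and these constraints may be combined.

The sequel~\cite{Gir23} is devoted to one member of the hierarchy, the operad $\NC\M$ of noncrossing cliques. Its main theorem states that $\NC\M$ is quadratic and Koszul when $\M$ is finite and the ground field has characteristic zero. The proof uses a rewrite rule whose confluence is obtained by counting normal forms. We know of no Koszulity result for the rest of the hierarchy. The same article shows that $\NC\M^!$ has the dimensions of a space of so-called dual cliques, and leaves open the problem of finding a partial composition on them.

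We settle the question of Koszulity for the whole hierarchy, over any field and with no finiteness hypothesis. The operads $\op{Cro}_k\M$ of cliques of crossing number at most $k$ are Koszul for all $0\le k\le\infty$ (Theorem~\ref{thm:closed}), with an explicit presentation (Corollary~\ref{cor:presentation}). The case $k=0$ is $\NC\M$. The case $k=\infty$ is $\op{C}\M$, which has generators of arbitrarily large arity when $\M$ is nontrivial. The white versions of these operads and the operad of bubbles are Koszul too. The last three constraints require $\M$ to have no nontrivial unit divisors. Besides the associative operad, they give exactly three further Koszul operads: those of Motzkin configurations, of dissections by disjoint diagonals, and of Lucas configurations (Theorems~\ref{thm:matchings} and~\ref{thm:classification}). No effective classification exists for the suboperads of $\NC\M$ generated by arbitrary sets of triangles, since their Koszulity is undecidable (Proposition~\ref{prop:undecidable}).

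We then give a partial composition on dual cliques realizing $\NC\M^!$ for every finite $\M$ (Theorem~\ref{thm:dual}). It involves signed sums, and in general these cannot be avoided. For a finite monoid $\M$, the operad $\NC\M^!$ is a set-operad if and only if the radical $J$ of $\K[\M]$ satisfies $J^2=0$ and $\K[\M]/J\simeq\K^r$ for some $r$ (Theorem~\ref{thm:set}).

Our method is to split the bar complex into one summand per clique and to compute the homology of these summands. Studying set-operads in this way goes back to Fresse~\cite{Fre04} and Vallette~\cite{Val07}. The decomposition of a clique that we use is a form of the cell decomposition of Ptolemy diagrams~\cite{HJR11}. Cutting along uncrossed chords also appears in the study of the gravity operad~\cite{AP17,DV17}. Lemma~\ref{lem:inflation} is an instance of the inflation of simplicial complexes~\cite{BWW05}. The set-operads of Proposition~\ref{prop:undecidable} and Corollary~\ref{cor:split} follow the pattern of the enveloping operads of Chapoton and Giraudo~\cite{CG14}.

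Section~\ref{sec:tools} gathers definitions and homological tools. Section~\ref{sec:koszul} contains the results on Koszulity, and Section~\ref{sec:dual} those on the Koszul dual.

\subsubsection*{General notations and conventions}
The ground field $\K$ is arbitrary. We write $\Span{S}$ for the vector space with basis $S$, and $\#S$ for the cardinality of $S$. Operads are nonsymmetric, with $\Oca(0)=0$ and $\Oca(1)=\K$. A \emph{unitary magma} is a set $\M$ with a product $\star$ having a two-sided unit $\un$. It has \emph{no nontrivial unit divisors} if $x\star y=\un$ forces $x=y=\un$.

\section{Elementary definitions and tools}\label{sec:tools}

We first recall the bar complex and the operads under study. We then compute the homology of two complexes of dissections.

\subsection{Bar complexes and Koszulity}
A \emph{standard grading} of an operad $\Oca$ is a decomposition $\Oca=\bigoplus_{w\ge0}\Oca_w$ by \emph{weight} that is compatible with arities and additive under composition, and such that $\Oca_0=\Oca(1)$ and $\Oca_1$ generates $\Oca$. The \emph{quadratic cover} $\Qca\to\Oca$ is the operad generated by $\Oca_1$ subject to the relations of weight $2$ of $\Oca$.

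The \emph{bar complex} $\mathrm{B}(\Oca)$ is spanned by the planar rooted trees whose internal nodes, at least one in number, are labeled multilinearly by elements of positive weight. The edges between internal nodes are ordered, and exchanging two of them changes the sign. We take their number as the homological degree, which is the usual degree minus one. The differential $\partial$ is the alternating sum of the contractions of these edges.

An operad is \emph{Koszul} if it has a quadratic presentation with acyclic Koszul complex~\cite{GK94}. For a quadratic operad graded by the number of generators, this is equivalent to the following condition (see~\cite[Sections 7.3 and 7.4]{LV12} and~\cite{Fre04}):
\begin{equation}\label{equ:diagonal}
\text{for all } w\ge1,\text{ the homology of } \mathrm{B}(\Oca) \text{ in weight } w \text{ is concentrated in degree } w-1.
\end{equation}

\begin{Lemma}\label{lem:bar}
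Let $\Oca$ be an operad with a standard grading. Then $\Oca$ is quadratic if and only if its quadratic cover is an isomorphism, and $\Oca$ is Koszul if and only if~\eqref{equ:diagonal} holds.
\end{Lemma}
\begin{proof}
For any standard grading, the part of weight at least $w$ is the span $I^w$ of the composites of at least $w$ elements of arity at least $2$. The graded operad is therefore isomorphic to $\bigoplus_w I^w/I^{w+1}$, which does not depend on the grading. A quadratic presentation provides a standard grading, so the first assertion follows.

For the second one, it remains to show that~\eqref{equ:diagonal} implies that $\Oca$ is quadratic. Let $w\ge3$, and assume that $\Qca\to\Oca$ is bijective in smaller weights. In weight $w$ we have $H_0=H_1=0$, so $\partial:\mathrm{B}_1/\partial\mathrm{B}_2\to\Oca_w$ is bijective. The labels of the trees of $\mathrm{B}_1$ and $\mathrm{B}_2$ have weights less than $w$, so they can be composed in $\Qca$. This factors the previous bijection through a surjection onto $\Qca_w$. Hence $\Qca_w\to\Oca_w$ is bijective.
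\end{proof}

\subsection{Decorated cliques}

\subsubsection{Cliques and composition}
We follow~\cite{Gir20}. A \emph{clique} $\p$ of arity $n\ge2$ is a convex polygon with vertices $1,\dots,n+1$ in which every arc $(x,y)$, $x<y$, has a label $\p(x,y)\in\M$. Its \emph{sides} are the \emph{base} $(1,n+1)$, labeled by $\p_0$, and the \emph{edges} $(i,i+1)$, labeled by $\p_i$. The other arcs are \emph{diagonals}. An arc is \emph{solid} if its label is not $\un$, and the \emph{skeleton} of $\p$ is the graph formed by the solid arcs. The \emph{triangle} with base $x_0$ and edges $x_1,x_2$ is written $[x_0;x_1,x_2]$.

The clique $\p\circ_i\q$ is obtained by gluing the base of $\q$ to the $i$th edge of $\p$. The common arc gets the label $\p_i\star\q_0$, and the diagonals crossing it get the label $\un$. Together with a unit of arity $1$, the cliques form a basis of the operad $\op{C}\M$.

\subsubsection{Hereditary families}
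Let $B,E\subseteq\M$. Let $\Lca$ be the set consisting of the unit and of the cliques whose base is labeled in $B$ and whose edges are labeled in $E$. It is stable under composition. A subset $\F\subseteq\Lca$ containing the unit is \emph{hereditary} if
\[
\p,\q\in\Lca \text{ and } \p\circ_i\q\in\F \quad\text{imply}\quad \p,\q\in\F.
\]
In this case $\Lca\setminus\F$ spans an ideal of $\Span{\Lca}$, and we identify $\Span{\F}$ with the quotient operad. A hereditary family is \emph{closed} if it is also stable under composition.

\subsubsection{Constraints}\label{sec:constraints}
The six constraints of~\cite{Gir20} on a clique are the following.
\begin{itemize}
\item It is \emph{white}: no side is solid.
\item It is a \emph{bubble}: no diagonal is solid.
\item Its \emph{crossing number} is at most $k$: each solid diagonal crosses at most $k$ others. For $k=0$, the clique is \emph{noncrossing}.
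\item Its \emph{degree} is at most $j$: all vertices of the skeleton have degree at most $j$.
\item It is \emph{nesting-free}: no distinct solid arcs $(x,y)$, $(x',y')$ satisfy $x\le x'<y'\le y$.
\item It is \emph{acyclic}: its skeleton has no cycle.
\end{itemize}
Whiteness is imposed by taking $B=E=\{\un\}$. When it is not imposed, we take $B=E=\M$. The second and third constraints are hereditary, and the third is closed. The last three are hereditary when $\M$ has no nontrivial unit divisors, because the skeletons of $\p$ and $\q$ then embed in that of $\p\circ_i\q$, with the order of the vertices preserved.

Taken separately, the constraints define the operads $\op{Whi}\M$, $\op{Bub}\M$, $\op{Cro}_k\M$, $\op{Deg}_j\M$, $\op{Nes}\M$, and $\op{Acy}\M$. We have $\op{Cro}_0\M=\NC\M$ and $\op{Cro}_\infty\M=\op{C}\M$. We write $\op{WCro}_k\M$ for the white cliques of $\op{Cro}_k\M$. We also need the following combinations.
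\begin{center}
\begin{tabular}{ll}
$\op{Mot}\M$: & noncrossing cliques of degree at most $1$;\\
$\op{Dis}\M$: & white noncrossing cliques of degree at most $1$;\\
$\op{Luc}\M$: & bubbles of degree at most $1$;\\
$\op{For}\M$: & noncrossing acyclic cliques;\\
$\op{Pat}\M$: & acyclic cliques of degree at most $2$.
\end{tabular}
\end{center}
Finally, let $D\subseteq\M$ contain $\un$ and $E\star B$. The cliques of $\Lca$ whose diagonals are labeled in $D$ form a closed family, whose operad is $\op{Lab}_{B,E,D}\M$.

\subsection{Complexes of dissections}
A \emph{dissection} of a polygon with $N\ge3$ vertices is a set of pairwise noncrossing diagonals. It cuts the polygon into \emph{cells}, and it \emph{touches} the endpoints of its diagonals. The dissections form a simplicial sphere of dimension $N-4$, dual to the associahedron~\cite{Lee89}. Let $\mathrm{A}_N$ be its augmented chain complex, graded by the number of diagonals. Its homology is one-dimensional and lies in degree $N-3$.

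For a nonempty set $\Phi$, let $\mathrm{A}_N(\Phi)$ be the analogous complex in which each diagonal is labeled by an element of $\Phi$.

\begin{Lemma}\label{lem:inflation}
The homology of $\mathrm{A}_N(\Phi)$ is concentrated in degree $N-3$.
\end{Lemma}
\begin{proof}
Fix $\varphi_0\in\Phi$. On each diagonal, use the basis of $\Span{\Phi}$ formed by $\varphi_0$ and the elements $\varphi-\varphi_0$, $\varphi\neq\varphi_0$. The differential then removes only diagonals labeled by $\varphi_0$. The complex is thus a direct sum indexed by the labeled dissections $\Delta$ formed by the other diagonals. If the cells of $\Delta$ have $N_1,N_2,\dots$ vertices, the corresponding summand is $\bigotimes_c\mathrm{A}_{N_c}$ shifted by $\#\Delta$. Its homology lies in degree $\#\Delta+\sum_c(N_c-3)=N-3$.
\end{proof}

For a set $V$ of vertices, let $\mathrm{A}_N^V$ be the quotient of $\mathrm{A}_N$ whose basis is the set of dissections touching every vertex of $V$.

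\begin{Lemma}\label{lem:touch}
The homology of $\mathrm{A}_N^V$ is concentrated in degree $N-3$. For $V'\subseteq V$, the projection $\mathrm{A}_N^{V'}\to\mathrm{A}_N^V$ is surjective in homology.
\end{Lemma}
\begin{proof}
It suffices to show that $\mathrm{A}_N\to\mathrm{A}_N^V$ is a quasi-isomorphism when $V\ne\emptyset$ and $\mathrm{A}_N^V\neq0$. In this case $N\ge4$ and some triangulation touches all of $V$. The tips of two ears of this triangulation are nonadjacent vertices outside $V$.

The kernel of the projection is the chain complex of $\bigcup_{v\in V}Y_v$, where $Y_v$ is the simplicial complex of the dissections not touching $v$. Let $\emptyset\ne W\subseteq V$. Take a maximal run of cyclically consecutive vertices of $W$, and let $a$ and $b$ be the vertices just before and just after it. Since two nonadjacent vertices lie outside $W$, the vertices $a$ and $b$ are joined by a diagonal. Any diagonal crossing it has an endpoint in the run. Therefore $\bigcap_{v\in W}Y_v$ is a cone. By Mayer--Vietoris, $\bigcup_{v\in V}Y_v$ is acyclic.
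\end{proof}

\section{Koszulity of operads of decorated cliques}\label{sec:koszul}

We describe the bar complex of an arbitrary hereditary family. We use this description first to prove Koszulity and then to disprove it.

\subsection{Splittings}

\subsubsection{Walls and chambers}
A diagonal of a clique, solid or not, is \emph{free} if it crosses no solid diagonal. Join two solid diagonals when they cross. For each connected component $\Gamma$ of the resulting graph, let $H(\Gamma)$ be the convex hull of its diagonals. A \emph{wall} is a diagonal which is a side of some $H(\Gamma)$. This includes the case where $H(\Gamma)$ is a single diagonal.

\begin{Lemma}\label{lem:walls}
The walls of a clique form a dissection, whose cells we call \emph{chambers}. The chambers are the hulls $H(\Gamma)$ with $\#\Gamma\ge2$, and some \emph{empty} chambers having no solid diagonal. The free diagonals are exactly the walls and the diagonals of the empty chambers.
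\end{Lemma}
\begin{proof}
Let $t\notin\Gamma$ be a diagonal crossing no element of $\Gamma$. Two crossing elements of $\Gamma$ lie on the same side of $t$. By connectedness, all of $H(\Gamma)$ lies on one side of $t$.

Apply this to a solid diagonal $t\notin\Gamma$. It crosses no side of $H(\Gamma)$, and neither does an element of $\Gamma$. So walls are free. Apply it next to a free diagonal $t$. Either $\Gamma=\{t\}$, or $H(\Gamma)$ lies on one side of $t$. So $t$ crosses no wall and meets the interior of no hull.

It follows that the walls form a dissection, and that each $H(\Gamma)$ with $\#\Gamma\ge2$ is a chamber without free diagonals. Every solid diagonal is a wall or lies in such a chamber. Hence the diagonals of the other chambers are free and not solid.
\end{proof}

In a noncrossing clique, the walls are the solid diagonals and all chambers are empty.

\subsubsection{Weight}
For $x\in\M$, set
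\[
\Phi(x):=\{(e,b)\in E\times B: e\star b=x\}.
\]
A \emph{splitting} of a clique $\p\in\Lca$ of arity at least $2$ is a dissection $\Delta$ by free diagonals, together with a pair $(e,b)\in\Phi(\p(d))$ for each $d\in\Delta$. Its \emph{pieces} are the cells of $\Delta$ with the labels inherited from $\p$, except that $d$ is labeled by $e$ in the cell where it is an edge and by $b$ in the cell where it is the base. By the definition of the composition, the splittings of $\p$ correspond bijectively to the trees labeled by nonunit elements of $\Lca$ that evaluate to $\p$.

By Lemma~\ref{lem:walls}, a maximal splitting uses all the walls $d$ such that $\Phi(\p(d))\ne\emptyset$ and, if $\Phi(\un)\neq\emptyset$, a triangulation of each empty chamber. All maximal splittings of $\p$ therefore have the same number $w(\p)$ of pieces. Maximal splittings of $\p$ and $\q$ combine into a maximal splitting of $\p\circ_i\q$, so $w$ is additive. Hence $w$ is a standard grading of $\Span{\F}$ for every hereditary family $\F$.

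For $B=E=\M$, the cliques of weight $1$ are those without free diagonals, called \emph{prime} in~\cite{Gir20}. In that case a noncrossing clique of arity $n$ has weight $n-1$.

\subsubsection{The complex of a clique}
Let $\F$ be hereditary. A splitting is \emph{admissible} if all its pieces lie in $\F$. For $\p\in\Lca$, not necessarily in $\F$, let $\mathrm{C}_\F(\p)$ be the span of the admissible splittings of $\p$, graded by $\#\Delta$. Its differential is the alternating sum of the removals of one diagonal, where nonadmissible terms are discarded. We say that $\mathrm{C}_\F(\p)$ is \emph{pure} if its homology is concentrated in degree $w(\p)-1$.

\begin{Proposition}\label{prop:criterion}
The operad $\Span{\F}$ is Koszul if and only if $\mathrm{C}_\F(\p)$ is pure for all $\p\in\Lca$ of arity at least $2$.
\end{Proposition}
\begin{proof}
Contracting an edge of a tree does not change its evaluation in $\Lca$. Thus $\mathrm{B}(\Span{\F})=\bigoplus_\p\mathrm{C}_\F(\p)$, and the summand of $\p$ has weight $w(\p)$. Lemma~\ref{lem:bar} concludes.
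\end{proof}

\subsection{Presentation and Koszulity}

\subsubsection{Closed families and bubbles}

\begin{Theorem}\label{thm:closed}
Let $\M$ be any unitary magma. For every closed family $\F$, the operad $\Span{\F}$ is quadratic and Koszul. In particular, this holds for $\op{C}\M$, $\op{Lab}_{B,E,D}\M$, $\op{Cro}_k\M$, and $\op{WCro}_k\M$, for all $0\le k\le\infty$. The operad $\op{Bub}\M$ is also quadratic and Koszul.
\end{Theorem}
\begin{proof}
Let $\F$ be closed. If $\p\notin\F$, no splitting of $\p$ is admissible. If $\p\in\F$, all of them are. By Lemma~\ref{lem:walls}, $\mathrm{C}_\F(\p)$ is then the tensor product of the following complexes.
\begin{itemize}
\item For each wall $d$ with $\Phi(\p(d))\ne\emptyset$, the complex $\Span{\Phi(\p(d))}\to\K$ in degrees $1$ and $0$, which sends every pair to $1$.
\item If $\Phi(\un)\ne\emptyset$, for each empty chamber with $N$ vertices, the complex $\mathrm{A}_N(\Phi(\un))$.
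\end{itemize}
The first ones have homology only in degree $1$, and the second ones only in degree $N-3$ by Lemma~\ref{lem:inflation}. These degrees add up to $w(\p)-1$, so $\mathrm{C}_\F(\p)$ is pure by the K\"unneth formula.

Now let $\F$ be the family of bubbles. If $\p$ has an admissible splitting, then $\p$ is noncrossing and every admissible splitting uses all its walls. So $\mathrm{C}_\F(\p)$ is a direct sum over the choices of pairs on the walls. Each summand is the tensor product of the complexes $\mathrm{A}_N(\Phi(\un))$ of the chambers, shifted by the number of walls. It is again pure.
\end{proof}

\begin{Corollary}\label{cor:presentation}
For any unitary magma $\M$ and any $0\le k\le\infty$, the operad $\op{Cro}_k\M$ is generated by the prime cliques of crossing number at most $k$, subject only to the following relations.
\begin{enumerate}
\item[(i)] $\p\circ_i\q=\p'\circ_i\q'$, whenever $\p$ and $\p'$ agree outside their $i$th edges, $\q$ and $\q'$ agree outside their bases, and $\p_i\star\q_0=\p'_i\star\q'_0$.
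\item[(ii)] $[x_0;e,x_3]\circ_1[b;x_1,x_2]=[x_0;x_1,e']\circ_2[b';x_2,x_3]$, whenever $e\star b=e'\star b'=\un$.
\end{enumerate}
\end{Corollary}
\begin{proof}
By Theorem~\ref{thm:closed} and Lemma~\ref{lem:bar}, the relations are generated by the differences of two maximal splittings of a clique of weight $2$. By Lemma~\ref{lem:walls}, such a clique either has a single free diagonal or is a bubble of arity $3$. Two splittings along the same diagonal give (i). Splittings along the two diagonals of a bubble give (ii).
\end{proof}

For $k=0$ the prime cliques are the triangles, and we recover the presentation of~\cite{Gir23}, now for all $\M$.

\subsubsection{Cliques of degree at most one}

\begin{Theorem}\label{thm:matchings}
If $\M$ has no nontrivial unit divisors, then $\op{Mot}\M$, $\op{Dis}\M$, and $\op{Luc}\M$ are quadratic and Koszul.
\end{Theorem}
\begin{proof}
In all three cases $\Phi(\un)=\{(\un,\un)\}$, and $\mathrm{C}_\F(\p)=0$ unless $\p$ is noncrossing. We assume that it is. For a bubble $\q$ with $N$ vertices, let $V(\q)$ be the set of vertices lying on two solid sides. A dissection of $\q$ has all its pieces of degree at most $1$ if and only if it touches all of $V(\q)$. So for $\op{Mot}\M$ and $\op{Luc}\M$ we have
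\begin{equation}\label{equ:bubble}
\mathrm{C}_\F(\q)=\mathrm{A}_N^{V(\q)}.
\end{equation}

\emph{The operad $\op{Luc}\M$.} As for $\op{Bub}\M$, every admissible splitting uses all the walls. Hence $\mathrm{C}_\F(\p)$ is a direct sum of tensor products of complexes~\eqref{equ:bubble}, shifted by the number of walls. It is pure by Lemma~\ref{lem:touch}.

\emph{The operad $\op{Dis}\M$.} Here $B=E=\{\un\}$, so no splitting uses a wall. A splitting is thus a choice of a dissection in each chamber. It is admissible if and only if, at every vertex, any two consecutive solid diagonals are separated by a diagonal of the splitting. Two such solid diagonals are adjacent sides of a chamber. Therefore $\mathrm{C}_\F(\p)$ is a tensor product of complexes $\mathrm{A}_N^V$, one per chamber, and it is pure.

\emph{The operad $\op{Mot}\M$.} We use induction on the number of solid diagonals of $\p$. If there is none, \eqref{equ:bubble} and Lemma~\ref{lem:touch} apply. Otherwise, choose a solid diagonal $d=(x,y)$ with $y-x$ minimal, and let $\delta$ be its label. It cuts $\p$ into a clique having $d$ as an edge and a bubble having $d$ as its base. Write $\p^e$ and $\q^b$ for these two cliques when $d$ is given the labels $e$ and $b$ respectively.

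Let $S\subseteq\mathrm{C}_\F(\p)$ be the subcomplex spanned by the splittings not using $d$. The piece containing $d$ has degree at most $1$ if and only if its two halves do, each taken with $d$ solid. Indeed, both conditions force $d$ to be the only solid arc of the piece at $x$ and at $y$. Hence
\[
S\simeq\mathrm{C}_\F(\p^\delta)\otimes\mathrm{C}_\F(\q^\delta).
\]
The quotient $\mathrm{C}_\F(\p)/S$ is the complex
\[
\bigoplus_{(e,b)\in\Phi(\delta)}\mathrm{C}_\F(\p^e)\otimes\mathrm{C}_\F(\q^b)
\]
shifted by one. By induction, the homology of $S$ lies in degree $w(\p)-2$ and that of the quotient in degree $w(\p)-1$. It remains to see that the connecting homomorphism is surjective. On the summand $(e,b)=(\delta,\un)$, it is induced up to sign by the tensor product of the identity with the projection $\mathrm{A}_N^{V(\q^\un)}\to\mathrm{A}_N^{V(\q^\delta)}$. This projection is surjective in homology by Lemma~\ref{lem:touch}.
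\end{proof}

\subsection{Classification}
We now show that no other combination of constraints gives a Koszul operad.

\begin{Lemma}\label{lem:obstruction}
Let $\F$ be hereditary. Assume that there is a clique $\rr\in\Lca\setminus\F$ such that every piece of weight at most $2$ of every splitting of $\rr$ lies in $\F$. Then $\Span{\F}$ is not quadratic.
\end{Lemma}
\begin{proof}
Let $\F'$ consist of the unit and of the cliques of $\Lca$ all of whose pieces of weight at most $2$, in all splittings, lie in $\F$. This family is hereditary, contains $\F\cup\{\rr\}$, and coincides with $\F$ in weights at most $2$. The quadratic cover of $\Span{\F}$ therefore maps onto $\Span{\F'}$, which maps onto $\Span{\F}$ with $\rr$ in the kernel. We conclude by Lemma~\ref{lem:bar}.
\end{proof}

\begin{Theorem}\label{thm:classification}
Let $\M$ be a nontrivial unitary magma without nontrivial unit divisors. Let $\F$ be defined by any combination of the constraints of Section~\ref{sec:constraints}. Then $\Span{\F}$ is Koszul if and only if $\F$ is the family of cliques without solid arcs, or the family defining one of
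\[
\op{Cro}_k\M,\quad \op{WCro}_k\M\quad(0\le k\le\infty),\qquad \op{Bub}\M,\quad\op{Mot}\M,\quad\op{Dis}\M,\quad\op{Luc}\M.
\]
Moreover, $\op{Deg}_j\M$ for $1\le j<\infty$, $\op{Nes}\M$, $\op{Acy}\M$, $\op{For}\M$, and $\op{Pat}\M$ are not quadratic.
\end{Theorem}
\begin{proof}
The cliques without solid arcs form a closed family. So all the listed operads are Koszul, by Theorems~\ref{thm:closed} and~\ref{thm:matchings}.

For the converse, let $j\le\infty$ be the bound on the degree. If $j=0$, or if $\F$ consists of white bubbles, then no arc is solid. We exclude these two cases. In the examples below, all solid arcs carry a fixed label different from $\un$.

For a bubble $\rr$, let $\hat\rr$ be the white clique obtained by gluing the triangle $T:=[\un;\un,\un]$ along each solid side of $\rr$. When $B=E=\{\un\}$, the splittings of $\hat\rr$ are the dissections of the polygon of $\rr$. Their pieces have the same skeletons as the corresponding pieces of $\rr$, up to isolated vertices.

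When $\mathrm{C}_\F(\rr)$ is finite-dimensional, set
\[
\chi(\rr):=\sum_i(-1)^{w(\rr)-1-i}\dim\mathrm{C}_\F(\rr)_i.
\]
If the complex is pure, then $\chi(\rr)$ is the dimension of its homology.

\smallskip
\emph{Case 1: acyclicity is imposed, nesting-freeness is not, and $j\ge2$.}
Let $\rr$ be the bubble with five sides, all solid. In the white case, use $\hat\rr$ instead. This clique has weight $3$ and contains a cycle. The skeleton of each piece of weight at most $2$ is a disjoint union of paths, so the piece lies in $\F$. Lemma~\ref{lem:obstruction} applies.

\smallskip
\emph{Case 2: crossings are allowed, and we are not in Case 1.}
Let $X$ be the white clique of arity $3$ with two solid diagonals. Take
\[
\rr:=\begin{cases}
X\circ_1T\circ_1X & \text{if nesting-freeness is imposed},\\
(T\circ_2X)\circ_1X & \text{otherwise, if } j=1,\\
X\circ_1\cdots\circ_1X \quad (j+1\text{ factors}) & \text{otherwise, if } 2\le j<\infty.
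\end{cases}
\]
In the first clique, $(2,4)$ is nested in $(1,6)$. The other two have a vertex of degree $j+1$. So $\rr\notin\F$.

The chambers of $\rr$ are the displayed copies of $X$ and $T$, so its free diagonals are the gluing diagonals. In the first two cases, the pieces of weight at most $2$ are among $T$, $X$, $X\circ_1T$, $T\circ_1X$, and $T\circ_2X$. These are white, nesting-free, and acyclic, with degree and crossing number at most $1$. In the third case they are $X$ and $X\circ_1X$, which are white, of degree at most $2$, and of crossing number $1$. So Lemma~\ref{lem:obstruction} applies. If none of the three cases occurs, $\Span{\F}$ is $\op{Cro}_k\M$ or $\op{WCro}_k\M$.

Cases 1 and 2 prove the last assertion of the theorem. From now on, all cliques of $\F$ are noncrossing and we are not in Case 1.

\smallskip
\emph{Case 3: nesting-freeness is imposed.}
Let $\rr$ be the bubble of arity $5$ whose solid arcs are $(1,6)$, $(2,3)$, and $(4,5)$. In the white case, use $\hat\rr$ instead. A dissection of the hexagon is admissible if and only if it separates $(1,6)$ from both $(2,3)$ and $(4,5)$.

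All $14$ triangulations are admissible. Of the $21$ dissections with two diagonals, we must exclude the two with a cell $\{1,2,3,6\}$ and the two with a cell $\{1,4,5,6\}$. The admissible single diagonals are $(1,5)$, $(2,5)$, and $(2,6)$. The empty dissection is not admissible. Thus $\chi=14-17+3=0$. But the fundamental cycle of $\mathrm{A}_6$ gives a nonzero homology class in degree $3$. The complex is therefore not pure.

\smallskip
Assume now that nesting-freeness is not imposed. If $j=1$, acyclicity is automatic, and we get $\op{Mot}\M$, $\op{Dis}\M$, or $\op{Luc}\M$. If $j\ge2$, acyclicity is not imposed. We then get $\op{Bub}\M$ if $\F$ consists of bubbles, and otherwise $\op{Cro}_0\M$ or $\op{WCro}_0\M$ if $j=\infty$. Two cases remain.

\smallskip
\emph{Case 4: $\F$ is the family of noncrossing cliques of degree at most $j$, with $2\le j<\infty$.}
Noncrossing cliques of weight at most $2$ have at most four vertices. So for $j\ge3$, Lemma~\ref{lem:obstruction} applies to any noncrossing clique of degree $j+1$.

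For $j=2$, let $\rr$ have arity $5$ and solid arcs $d=(2,5)$, $(1,2)$, $(2,3)$, $(4,5)$, and $(5,6)$. All splittings using $d$ are admissible. A splitting not using $d$ is admissible if and only if it touches both $2$ and $5$. There are two of these, namely $\{(2,4),(1,5)\}$ and $\{(2,6),(3,5)\}$. They span a subcomplex $S$ of dimension $2$, lying in degree $2$.

The quotient by $S$ is a direct sum of shifted copies of $\mathrm{A}_4\otimes\mathrm{A}_4$, one for each pair that $d$ can carry. Each copy has one homology class, in degree $3$. All these classes have the same image in $S$, since removing $d$ forgets the pair. Hence $H_2(\mathrm{C}_\F(\rr))\ne0$, whereas $w(\rr)-1=3$.

\smallskip
\emph{Case 5: $\F$ is the family of white noncrossing cliques of degree at most $j$, with $2\le j<\infty$.}
We build $\rr$ in four steps.
\begin{enumerate}
\item Take a hexagon with six solid sides, and mark every other side.
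\item On each marked side $\{x,y\}$, glue a quadrilateral whose new sides at $x$ and at $y$ are solid.
\item At each vertex $x$ of the hexagon, glue on this new solid side a fan of $j-2$ triangles with apex $x$, whose sides through $x$ are solid.
\item Glue $T$ on each solid arc remaining on the boundary, and choose any side as the base.
\end{enumerate}
In $\rr$, the vertices of the hexagon have degree $j+1$, and the other vertices have degree at most $1$. A splitting of $\rr$ consists of dissections of the hexagon and of the three quadrilaterals. It is admissible if and only if it touches the six vertices of the hexagon.

Fix the dissection of the hexagon. The signed number of allowed dissections of the quadrilateral on $\{x,y\}$ is $2-1=1$ if both $x$ and $y$ are already touched. It is $1$ if exactly one of them is, and $0$ if neither is. Hence $\chi(\rr)$ is the signed number of dissections of the hexagon touching each marked side.

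All $14$ triangulations do so. Each marked side is missed by exactly two dissections with two diagonals, and none of these misses two marked sides. This leaves $21-6=15$ dissections with two diagonals. A smaller dissection cannot touch three disjoint sides. Thus $\chi(\rr)=14-15<0$, and the complex is not pure.

In Cases 3 to 5, a complex which is not pure rules out Koszulity by Proposition~\ref{prop:criterion}.
\end{proof}

\subsection{Suboperads generated by triangles}
An example in~\cite{Gir23} shows that a suboperad of $\NC\M$ generated by triangles need not be quadratic. We show that no algorithm recognizes the Koszul ones. Other undecidable problems about operads can be found in~\cite{CP21}.

\begin{Proposition}\label{prop:undecidable}
Given a finite unitary magma $\M$ and a set $G$ of triangles, it is undecidable whether the suboperad of $\NC\M$ generated by $G$ is Koszul. The same holds for quadraticity.
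\end{Proposition}
\begin{proof}
Consider context-free grammars whose rules have the form $c\to c_1c_2$, where $c_1$ and $c_2$ may be terminals, and in which every symbol occurs in the derivation of a terminal word. Their ambiguity is undecidable. Indeed, the classical reduction from Post's correspondence problem~\cite[Chapter 8]{HU79} gives such a grammar once an end marker is appended to the start rules and long rules are cut using new nonterminals.

Let $\Sigma$ be the set of symbols of such a grammar. Set
\[
\M:=\{\un\}\sqcup\Sigma\sqcup\{(c,c')\in\Sigma^2:c\neq c'\}.
\]
Put $c\star c':=(c,c')$ for distinct $c,c'\in\Sigma$, and let all other products of nonunit elements be $\un$. Let $G$ consist of the triangles $[c;c_1,c_2]$ given by the rules.

Call an internal edge of a tree on $G$ \emph{matched} if the two labels glued there are equal. Trees with only matched edges are the partial derivation trees of the grammar. The evaluation of a tree records precisely its unmatched edges with their two labels, and the root label and leaf word of each maximal matched subtree. So evaluation is injective if and only if no two distinct partial derivation trees have the same root label and the same leaf word. Two such trees can be completed in the same way into two distinct derivation trees of one terminal word. Hence evaluation is injective if and only if the grammar is unambiguous.

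Injectivity in arity $3$ can be tested directly. If it fails, the grammar is ambiguous. If it holds, the suboperad has no quadratic relation. By Lemma~\ref{lem:bar}, it is then quadratic if and only if it is free, that is, if and only if the grammar is unambiguous. Since free operads are Koszul, a test for either property would decide ambiguity.
\end{proof}

\section{Koszul dual}\label{sec:dual}

In this section $\M$ is finite and $m:=\#\M$. We enlarge the noncrossing clique construction by allowing the glued arc to receive a linear combination of labels. The enlarged class contains $\NC\M^!$.

\subsection{Realization}

\subsubsection{Linear gluing rules}
Let $B$, $E$, and $\Lambda$ be sets, and let
\[
\mu:\Span{E\times B}\to\Span{\{\un\}\sqcup\Lambda}
\]
be a surjective linear map. Let $\op{N}_\mu$ be spanned by a unit and by the noncrossing cliques with base labeled in $B$, edges labeled in $E$, and solid diagonals labeled in $\Lambda$. To compute $\p\circ_i\q$, glue as before, label the common arc by $\mu(\p_i,\q_0)$, and expand linearly. In an iterated composite, each arc is glued at most once and the gluings do not interact. Hence $\op{N}_\mu$ is an operad.

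Let $\omega=\sum\omega_{e,b}\,(e,b)$, let $x_0\in B$, and let $x_1,x_2,x_3\in E$. In the free operad on triangles, define
\[
L_\omega:=\sum\omega_{e,b}\,[x_0;e,x_3]\circ_1[b;x_1,x_2],\qquad
R_\omega:=\sum\omega_{e,b}\,[x_0;x_1,e]\circ_2[b;x_2,x_3].
\]
Relations between these elements are always imposed for all $x_0,x_1,x_2,x_3$.

\begin{Lemma}\label{lem:linear}
Choose $\omega$ with $\mu(\omega)=\un$. The operad $\op{N}_\mu$ is generated by its triangles, subject only to the relations $L_\omega=R_\omega$ and $L_\kappa=R_\kappa=0$ for $\kappa\in\ker\mu$.
\end{Lemma}
\begin{proof}
These relations hold in $\op{N}_\mu$, so the operad $\Oca$ that they present maps to $\op{N}_\mu$. A tree on triangles is a triangulation with labeled sides whose diagonals are labeled in $E\times B$. Modulo $L_\kappa=R_\kappa=0$, the label of a diagonal matters only through its image under $\mu$. Since $\mu$ is surjective, $\Oca$ is spanned by triangulations whose diagonals are labeled in $\{\un\}\sqcup\Lambda$.

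The relation $L_\omega=R_\omega$ says that flipping a diagonal labeled by $\un$ does not change the element of $\Oca$. The triangulations of a polygon are connected by flips, so this element depends only on the underlying noncrossing clique. We have thus found a spanning family of $\Oca$ which is mapped bijectively onto the basis of $\op{N}_\mu$.
\end{proof}

\subsubsection{Composition of dual cliques}
For $\delta\in\M$, set $\sigma_\delta:=\sum_{a\star b=\delta}(a,b)$. By~\cite{Gir23}, the operad $\NC\M^!$ is generated by the triangles labeled in $\M$, subject to
\begin{equation}\label{equ:dual}
L_{\sigma_\un}=R_{\sigma_\un},\qquad L_{\sigma_\delta}=R_{\sigma_\delta}=0\quad(\delta\ne\un).
\end{equation}
This holds over any field. Indeed, the relations of $\NC\M$ are spanned by the differences of two trees of arity $3$ with the same evaluation. The Koszul pairing has sign $+$ on $\circ_1$ and sign $-$ on $\circ_2$. So the annihilator of the relations is spanned by the signed sums of all the trees with a given evaluation, which gives~\eqref{equ:dual}.

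A \emph{dual clique}~\cite{Gir23} has its sides labeled by pairs $(a,a)\in\M^2$, which we identify with $a$. Its solid diagonals are labeled by pairs $(a,b)$ with $a\ne b$, and its other diagonals by $(\un,\un)$. Let $\tau_a$ be the permutation of $\M$ exchanging $a$ and $\un$ and fixing the other elements. For $b\neq\un$, set
\[
\langle a,b\rangle:=(a,\tau_a(b)).
\]
Every label of a solid diagonal is written in exactly one way in this form.

\begin{Theorem}\label{thm:dual}
For every finite unitary magma $\M$, the operad $\NC\M^!$ is isomorphic to the linear span of the noncrossing dual cliques with the following composition. To form $\p\circ_i\q$, glue the base of $\q$ to the $i$th edge of $\p$, label the common arc by $\mu(\p_i,\q_0)$, and expand linearly, where
\[
\mu(a,b):=\begin{cases}
\langle a,b\rangle & \text{if } b\ne\un,\\[1ex]
-\displaystyle\sum_{c\star d=a,\ d\ne\un}\langle c,d\rangle & \text{if } b=\un \text{ and } a\ne\un,\\[3ex]
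(\un,\un)-\displaystyle\sum_{c\star d=\un,\ d\ne\un}\langle c,d\rangle & \text{if } a=b=\un.
\end{cases}
\]
\end{Theorem}
\begin{proof}
The map $\mu$ is surjective onto a space of dimension $m(m-1)+1$, so its kernel has dimension $m-1$. The only term of $\sigma_\delta$ whose second entry is $\un$ is $(\delta,\un)$. It follows that $\mu(\sigma_\delta)=0$ for $\delta\ne\un$, and that $\mu(\sigma_\un)$ is the nonsolid label $(\un,\un)$. The $\sigma_\delta$ are nonzero and have disjoint supports, so those with $\delta\neq\un$ form a basis of $\ker\mu$. The presentation of $\op{N}_\mu$ given by Lemma~\ref{lem:linear} is therefore~\eqref{equ:dual}.
\end{proof}

For instance, let $\M=\{\un,0\}$ with $0\star0=0$. Gluing a base $0$ on an edge $a$ creates a diagonal $\langle a,0\rangle$. Gluing a base $\un$ on an edge $\un$ creates a nonsolid diagonal. Gluing a base $\un$ on an edge $0$ gives minus the sum of two cliques, in which the new diagonal is labeled by $\langle\un,0\rangle$ and by $\langle0,0\rangle$ respectively.

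\subsection{Set-operad bases}
A basis of an operad is a \emph{set-operad basis} if it is stable under composition. We now ask when a change of basis removes the sums in Theorem~\ref{thm:dual}.

\begin{Theorem}\label{thm:set}
Let $\M$ be a finite monoid, and let $J$ be the Jacobson radical of its algebra $A:=\K[\M]$. The following assertions are equivalent.
\begin{enumerate}
\item[(i)] The operad $\NC\M^!$ has a set-operad basis.
\item[(ii)] It has a basis in which every partial composition of two basis elements is a scalar multiple, possibly zero, of a basis element.
\item[(iii)] We have $J^2=0$ and $A/J\simeq\K^r$ for some $r$.
\end{enumerate}
\end{Theorem}
\begin{proof}
Identify the labels with the coordinate forms on $A$, so that $\NC\M^!(2)=(A^*)^{\otimes3}$. For $f\in A^*$, let $\tilde f\in A^*\otimes A^*$ be the bilinear form $(y,z)\mapsto f(yz)$. Then $\sigma_\delta=\tilde f$ for the coordinate form $f$ of $\delta$, and~\eqref{equ:dual} becomes
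\begin{equation}\label{equ:intrinsic}
L_{\tilde f}=R_{\tilde g}\qquad\text{whenever } f(\un)=g(\un).
\end{equation}
These relations are multilinear in $x_0,\dots,x_3$. We may thus use any two bases $B$ and $E$ of $A^*$ to label bases and edges.

Clearly (i) implies (ii). Assume (iii). Then $A$ has a basis formed by orthogonal idempotents $\varepsilon_1,\dots,\varepsilon_r$ with sum $\un$ and by elements $\alpha\in\varepsilon_{s(\alpha)}J\varepsilon_{t(\alpha)}$. In the dual basis,
\[
\widetilde{\varepsilon_i^*}=\varepsilon_i^*\otimes\varepsilon_i^*,\qquad
\widetilde{\alpha^*}=\alpha^*\otimes\varepsilon_{t(\alpha)}^*+\varepsilon_{s(\alpha)}^*\otimes\alpha^*.
\]
The forms vanishing at $\un$ are spanned by the $\varepsilon_i^*-\varepsilon_1^*$ and the $\alpha^*$. Let $E$ consist of the $\varepsilon_i^*$ and the $\alpha^*$, and let $B$ consist of the $\varepsilon_i^*$ and the $-\alpha^*$. In $E\times B$, identify all the pairs $(\varepsilon_i^*,\varepsilon_i^*)$ with one another, and call their class $\un$. For each $\alpha$, identify $(\alpha^*,\varepsilon_{t(\alpha)}^*)$ with $(\varepsilon_{s(\alpha)}^*,-\alpha^*)$.

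Let $\mu$ be the linearization of the quotient map. Its kernel is $\{\tilde f:f(\un)=0\}$, and $\mu(\widetilde{\varepsilon_1^*})=\un$. By Lemma~\ref{lem:linear} and~\eqref{equ:intrinsic}, $\NC\M^!\simeq\op{N}_\mu$. Since $\mu$ sends each pair to a single label, (i) holds.

Assume finally (ii). The space of relations in arity $3$ is then spanned by relations having at most two terms in the given basis. Write a relation as $\rho=(\rho_1,\rho_2)$, where $\rho_i$ is its component in $\circ_i$, viewed as a bilinear form on $A^{\otimes3}$. For $a_0,\dots,a_3\in A$, it follows from~\eqref{equ:intrinsic} that there are $f,g\in A^*$ with $f(\un)=g(\un)$ such that, for all $y,z\in A$,
\[
\rho_1(a_0\otimes y\otimes a_3,\ z\otimes a_1\otimes a_2)=f(yz),\qquad
\rho_2(a_0\otimes a_1\otimes y,\ z\otimes a_2\otimes a_3)=-g(yz).
\]
The form $f$ depends linearly on $\rho$, and every element of $A^*$ arises in this way. If $\rho$ has at most two terms, then $\operatorname{rk}\tilde f+\operatorname{rk}\tilde g\le2$. If moreover $\operatorname{rk}\tilde f=2$, then $g=0$, and so $f(\un)=0$. Hence $A^*$ is spanned by forms $f$ satisfying
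\begin{equation}\label{equ:rank}
\operatorname{rk}\tilde f\le1,\qquad\text{or}\qquad\operatorname{rk}\tilde f=2\ \text{ and }\ f(\un)=0.
\end{equation}

Let $A$ act on $A^*$ by $(z\cdot f)(y):=f(yz)$. The module $A\cdot f$ has dimension $\operatorname{rk}\tilde f$, and $f(z)=(z\cdot f)(\un)$. For $f$ as in~\eqref{equ:rank}, this module has length at most $2$. It is therefore annihilated by $J^2$, so $f(J^2)=0$. As these forms span $A^*$, we get $J^2=0$.

Suppose that some simple factor of $A/J$ is not $\K$. Its simple module $U$ has dimension at least $2$. Let $\varepsilon\in A$ lift the unit of this factor, and let $f$ satisfy~\eqref{equ:rank}. If $A\cdot f\simeq U$, then $\varepsilon$ acts on it as the identity, so $f(\varepsilon^2)=f(\un)=0$. Otherwise, $U$ is not a composition factor of $A\cdot f$, for reasons of dimension. Then $\varepsilon^2$ annihilates $A\cdot f$, and again $f(\varepsilon^2)=0$. Thus $\varepsilon^2=0$, a contradiction. This proves (iii).
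\end{proof}

In particular, over $\mathbb{C}$ and for a finite group $\M$, the operad $\NC\M^!$ is a set-operad if and only if $\M$ is abelian. When $J=0$, the proof gives the following simple rule.

\begin{Corollary}\label{cor:split}
Assume that $\K[\M]\simeq\K^m$. Then $\NC\M^!$ is isomorphic to the operad on noncrossing dual cliques in which gluing a base $b$ on an edge $a$ gives a diagonal labeled by $(a,b)$ if $a\ne b$, and a nonsolid diagonal if $a=b$. If $m=2$, this is the operad $\op{BNC}$ of bicolored noncrossing configurations of~\cite{CG14}.
\end{Corollary}
\begin{proof}
For the first assertion, index the idempotents $\varepsilon_i$ by $\M$ in the proof of Theorem~\ref{thm:set}. For the second one, recall from~\cite{Gir23} that $\op{BNC}$ is the operad $\op{N}_\mu$ with $B=E=\Lambda=\{\mathtt{a},\mathtt{b}\}$, $\mu(x,x)=x$, and $\mu(x,y)=\un$ for $x\neq y$. Exchanging $\mathtt{a}$ and $\mathtt{b}$ on the bases turns this rule into the one of the statement.
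\end{proof}

The hypothesis holds for abelian groups over $\mathbb{C}$, and for commutative idempotent monoids over any field. It holds for both unitary magmas of order $2$ when the characteristic is not $2$. The equality between the dimensions of $\NC\M^!$ and $\op{BNC}$ for $m=2$, observed in~\cite{Gir23}, thus comes from an isomorphism of operads.

\section{Conclusion and perspectives}

Koszulity is now decided for every combination of the six constraints on decorated cliques, and the answer does not depend on the ground field. The Koszul dual of $\NC\M$ is itself an operad of noncrossing cliques, provided that the gluing rule is allowed to be linear.

Two questions remain. The proof of Theorem~\ref{thm:set} uses the associativity of $\M$, and we do not know for which nonassociative magmas $\NC\M^!$ is a set-operad. It would also be interesting to describe the Koszul duals of $\op{Mot}\M$, $\op{Dis}\M$, and $\op{Luc}\M$ combinatorially, starting from the top homology of the complexes $\mathrm{C}_\F(\p)$.

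\end{document}
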